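# Output-Positive Adaptive Control of Hyperbolic PDE-ODE Cascades: Maximal Safe Region and Minimal Regulation Time

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study $2\times2$ hyperbolic PDEs, with speeds $q_1,q_2$, placed between a nonlinear actuator ODE and a linear ODE whose output must stay nonnegative. Wang and Krstic regulate this plant safely and exponentially when three coefficients are unknown within known bounds. We let all coefficients be unknown and determine what adaptation costs. For generic initial states it costs nothing. One controller, using neither parameter bounds nor excitation, is safe whenever a safe input exists, and it brings the whole state to rest in any time larger than $1/q_1+1/q_2$. For the remaining initial states, we give a necessary and sufficient condition for safety over a bounded family of models, and the same controller is safe whenever any causal controller is. Regulation then takes at most $1/q_2$ longer. Examples show that neither the extra condition nor the extra time can be avoided. A second controller retains safety under bounded measurement errors.

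## I. Introduction

A safe adaptive controller may fail because no safe input exists, or because it cannot find one without the model. This paper separates these two causes for the ODE-PDE-ODE system of Wang and Krstic [1].

### A. Physical motivation

The system represents a UAV that lowers a load on a cable without hitting an obstacle [1]. A command needs a positive time to travel down the cable. Information about the load may also be late, since the load reveals nothing about its input gain until the cable acts on it. These two delays determine our results.

### B. Boundary control of coupled hyperbolic PDE systems

Backstepping for $2\times2$ systems was developed in [2] and extended to PDE-ODE systems in [3]. Minimal settling times for PDEs with known coefficients are studied in [4], [5]. Parametrizing the state by an advanced and delayed output is the basis of flatness-based design [6], and we use this idea below.

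Batch least-squares identification (BaLSI) originates in [7] and was applied to hyperbolic PDE-ODE systems in [8]. Exact estimation from a nonsingular Gram matrix appears earlier in [9].

### C. CBF safe control

Control barrier functions (CBFs) of high relative degree go back to nonovershooting control [10]. Finite-time versions for ODEs are given in [11], and barriers on a predicted state in [12]. Adaptive CBFs were introduced in [13] and combined with set-membership estimation in [14].

The closest work is [1]. Its Theorem 2 gives output positivity and exponential regulation when two PDE couplings and one input gain are unknown within known bounds. It imposes two sufficient conditions on the initial state (Assumptions 3 and 4 there) and leaves measurement errors open. We take from [1] the transformation (8) and the idea of maximizing the input over the models that agree with the data.

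Later papers treat output feedback and disturbances with known coefficients [15], a mostly unknown linear ODE with input delay and known parameter bounds [16], and parabolic PDEs [17]. These designs give sufficient conditions and asymptotic convergence. The regret caused by having to protect models that are not yet excluded is analyzed in [18].

### D. Main contribution

1) All coefficients are unknown, including the transport speeds and the last row of the distal system matrix. For generic initial states, no bounds on them are needed and the closed loop is safe whenever any input is (Theorem 2).

2) For every initial state and every bounded parameter set, we determine whether safe adaptive control is possible. One controller achieves it whenever it is possible (Theorem 2 and Corollary 1).

3) Exponential regulation is improved to finite-time regulation. The time is $1/q_1+1/q_2+\tau+\varepsilon$, where $\varepsilon>0$ is arbitrary and $\tau\in[0,1/q_2]$ is the delay before the data become informative. For $p\ne0$ in (3), the bound is sharp for each value of $\tau$.

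4) The stronger statement that adaptation never costs safety is false (Example 2).

5) Under bounded measurement errors, a second controller keeps exact safety. For small errors, its regulation error is at most proportional to the error level (Theorem 3).

As in [1], the full state is measured. The tracking and output-feedback problems of [15], [16] are not considered.

### E. Notation

- $e_1=(1,0,\dots,0)^T$, $\underline x_j=(x_1,\dots,x_j)$ and $r_+=\max\{r,0\}$.
- The letter $C$ denotes constants that may change from line to line.
- Derivatives of continuous functions are understood as distributions when necessary.

## II. Problem Formulation

For $x\in[0,1]$ and $t\ge0$, the plant of [1] is

$$\dot Y=AY+Bw(0,t),\tag{1}$$
$$z_t=-q_1z_x+d_1w,\qquad w_t=q_2w_x+d_2z,\tag{2}$$
$$z(0,t)=pw(0,t),\tag{3}$$
$$w(1,t)=x_1(t),\tag{4}$$
$$\dot x_j=x_{j+1}+f_j(\underline x_j)\ \ (j<m),\qquad \dot x_m=f_m(X)+\mu^T\omega+U.\tag{5}$$

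Here $X=\underline x_m$, and $\omega$ collects $z(1,t),\dots,\partial_t^{m-1}z(1,t)$ and $Y=(y_1,\dots,y_n)^T$. The pair $(A,B)$ is in companion form:
$$\dot y_i=y_{i+1}\ \ (i<n),\qquad \dot y_n=l^TY+bw(0,t).$$
The unknowns are $\mu\in\mathbb R^{m+n}$ and
$$\theta=(q_1,q_2,d_1,d_2,p,b,l)\in\Omega:=\{q_1,q_2,b>0\}\subset\mathbb R^{n+6}.$$
We call a parameter set *bounded* if it lies in a compact subset of $\Omega$. Put
$$N=n+m,\qquad D=1/q_2,\qquad T_0=1/q_1+1/q_2.$$

**Control objective:** bring the whole state to zero while keeping $y_1(t)\ge0$ for all $t\ge0$. A trajectory with the latter property is *safe*.

**Assumption 1.** The functions $f_j$ are known, $f_j\in C^{m-j}$, and $f_j(0)=0$.

Set $\xi_1=x_1$ and $\xi_{j+1}=\sum_{k\le j}(\partial\xi_j/\partial x_k)(x_{k+1}+f_k)$ for $j<m$. The map $X\mapsto\xi$ is a known triangular diffeomorphism that fixes the origin. Along solutions, $\xi_j=x_1^{(j-1)}$ and
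$$\dot\xi_m=v:=U+\phi(X)+\mu^T\omega,\tag{6}$$
where $\phi$ is known and continuous, with $\phi(0)=0$. With $v$ as the input, the plant is linear. Its state is
$$s=(z,w,\xi,Y)\in\mathcal X:=C^{m-1}([0,1])^2\times\mathbb R^m\times\mathbb R^n.$$
Define the formal time derivatives by $z^{[0]}=z$, $w^{[0]}=w$ and
$$z^{[k+1]}=-q_1\partial_xz^{[k]}+d_1w^{[k]},\qquad w^{[k+1]}=q_2\partial_xw^{[k]}+d_2z^{[k]}.$$

**Assumption 2.** The initial state $s_0$ lies in the closed subspace $\mathcal X_\theta$ defined by $z^{[k]}(0)=pw^{[k]}(0)$ and $w^{[k]}(1)=\xi_{k+1}$ for $0\le k<m$.

These compatibility conditions are necessary for $(z,w)$ to be of class $C^{m-1}$, which is the solution class of [1].

Inputs are measurable and locally bounded. Each $v$ gives a unique solution $s\in C([0,\infty);\mathcal X_\theta)$, with
$$\|s(t)\|\le C_T\Big(\|s_0\|+\int_0^t|v|\Big),\qquad t\le T.\tag{7}$$
This is the usual method of characteristics. It gives a Volterra system for $(z,w)$, the time derivatives up to order $m-1$ solve the same system, and (2) returns the spatial derivatives. By (7) and Picard iteration, a feedback for $v$ that is uniformly Lipschitz in $s$, and measurable and locally bounded in $t$, has a unique global solution.

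A *causal controller* determines $U(t)$ from the record on $[0,t]$ and gives a unique closed-loop solution on every interval $[0,T]$. When several plants are compared, they share $s_0$ and $\mu$. Our impossibility results therefore also cover controllers that know $\mu$.

## III. Nominal Safe Control Design

### A. Backstepping transformation and predicted output

Let
$$\eta(x,t)=w(x,t)-\int_0^x\big[F(x,\zeta)z(\zeta,t)+H(x,\zeta)w(\zeta,t)\big]d\zeta,\tag{8}$$
where
$$\begin{gathered}q_2F_x-q_1F_\zeta=d_2H,\qquad q_2(H_x+H_\zeta)=d_1F,\\ F(x,x)=-\frac{d_2}{q_1+q_2},\qquad H(x,0)=\frac{q_1p}{q_2}F(x,0).\end{gathered}\tag{9}$$
The kernels do not involve $b$ or $l$. They are smooth, and all their derivatives depend continuously on $\theta$ (Appendix A). Integration by parts gives $\eta_t=q_2\eta_x$, so
$$w(0,t+Dx)=\eta(x,t).\tag{10}$$
In particular, $w(0,\cdot)$ and $Y$ on $[0,D]$ do not depend on the input.

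**Lemma 1.** There are bounded linear maps $J_\theta:\mathcal X\to\mathbb R^N$ and $L_\theta:\mathcal X\to\mathbb R$, continuous in $\theta$ in operator norm, such that $P(t):=y_1(t+D)$ satisfies
$$(P,\dot P,\dots,P^{(N-1)})=J_\theta s,\qquad P^{(N)}=bv+L_\theta s.\tag{11}$$

*Proof.* By (10),
$$\Pi(t):=Y(t+D)=e^{AD}Y(t)+D\int_0^1e^{AD(1-x)}B\eta(x,t)\,dx .$$
Moreover $\dot\Pi=A\Pi+B(\xi_1-\Gamma)$, where $\Gamma=\int_0^1(R_0z+S_0w)$, $R_0=F(1,\cdot)$ and $S_0=H(1,\cdot)$.

Put $R_{i+1}=q_1R_i'+d_2S_i$ and $S_{i+1}=-q_2S_i'+d_1R_i$. Then
$$\frac d{dt}\int_0^1(R_iz+S_iw)=\big[q_2S_iw-q_1R_iz\big]_0^1+\int_0^1(R_{i+1}z+S_{i+1}w).$$
For $i\le m$, the derivative $\Gamma^{(i)}$ is therefore $\int_0^1(R_iz+S_iw)$ plus a linear combination of boundary values of $z^{[k]},w^{[k]}$ with $k<i$. This is a bounded functional on $\mathcal X$, continuous in $\theta$.

Finally, $e_1^TA^kB=0$ for $k<n-1$, and $e_1^TA^{n-1}B=b$. With $\xi_{m+1}=v$, we obtain
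$$P^{(k)}=e_1^TA^k\Pi+\sum_{i=0}^{k-n}e_1^TA^{k-1-i}B\,(\xi_{i+1}-\Gamma^{(i)}),\qquad 0\le k\le N.$$
This defines $J_\theta$ and $L_\theta$. ∎

### B. Safety index

For $j=(j_0,\dots,j_{N-1})$, let $\pi_j(r)=\sum_i j_ir^i/i!$ and
$$\kappa(j)=\min\{k\ge0:\ \pi_j(r)+kr^N/N!\ge0\ \text{ for all } r\ge0\},\tag{12}$$
with $\kappa(j)=\infty$ if there is no such $k$. For $N=2$ and $j_0>0>j_1$, this is the braking deceleration $j_1^2/(2j_0)$. For each $\delta>0$,
$$|\pi_j(r)|\le C_\delta|j|\,r^N/N!,\qquad r\ge\delta.\tag{13}$$
Hence $\kappa(j)$ is finite exactly when $j=0$ or the first nonzero entry of $j$ is positive.

The *safety index* of the plant is
$$\kappa_\theta=\begin{cases}\kappa(J_\theta s_0),&\text{if } y_1\ge0\text{ on }[0,D],\\ \infty,&\text{otherwise.}\end{cases}$$
It depends only on $\theta$ and $s_0$. The plant is *viable* if $\kappa_\theta<\infty$.

**Lemma 2.** Let $j(t)=(P,\dots,P^{(N-1)})(t)$.

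1) If $P\ge0$ and $|P^{(N)}|\le k$ on $[0,\delta]$, then $\kappa(j(0))\le k+C_\delta|j(0)|$.

2) If $P^{(N)}\ge\kappa(j(0))$ on $[0,t]$, then $P\ge0$ on $[0,t]$ and $\kappa(j(t))\le\kappa(j(0))$.

*Proof.* 1) Taylor's formula gives $0\le P(r)\le\pi_{j(0)}(r)+kr^N/N!$ for $r\le\delta$. For $r\ge\delta$, use (13).

2) Let $k=\kappa(j(0))$, and continue $P$ beyond $t$ by $P^{(N)}=k$. The continued function is at least $\pi_{j(0)}(r)+kr^N/N!\ge0$. Its value at $t+r$ is $\pi_{j(t)}(r)+kr^N/N!$. ∎

### C. Nominal controller

Fix $\varepsilon,c>0$ and a starting time $t_0$. Let $j=J_\theta s(t_0)$. Let $k=\kappa(j)$ if this is finite, and $k=0$ otherwise. Define
$$\rho(t_0+r)=\big(1-(r/\varepsilon)^N\big)_+^{N+1}\big(\pi_j(r)+kr^N/N!\big),\qquad r\ge0.\tag{14}$$
This $C^N$ reference satisfies $\rho^{(i)}(t_0)=j_i$ for $i<N$ and vanishes from $t_0+\varepsilon$ on. It is nonnegative if $\kappa(j)<\infty$. The control law is
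$$v=\frac1b\Big[\rho^{(N)}-L_\theta s-\sum_{i=0}^{N-1}\binom Ni c^{N-i}\big((J_\theta s)_i-\rho^{(i)}\big)\Big].\tag{15}$$
By (11), $(\frac d{dt}+c)^N(P-\rho)=0$ with zero initial data. Thus $P=\rho$ on $[t_0,\infty)$.

### D. Result with nominal safe control

**Lemma 3.** The following hold for every input.

1) For $t\ge T_0$, we have $\|s(t)\|\le C\max_{r\in[t-T_0,t]}|J_\theta s(r)|$.

2) If $p\ne0$, $T\ge1/q_1$ and $s(T)=0$, then $Y(T-1/q_1)=0$.

The proof is in Appendix B.

**Theorem 1.** Let Assumptions 1 and 2 hold, and let the coefficients be known.

1) A safe input exists if and only if $\kappa_\theta<\infty$. In that case (15), with $t_0=0$, is safe.

2) Under (15), the state and the input vanish for $t\ge T_0+\varepsilon$.

3) If $p\ne0$ and $Y(D)\ne0$, then $s(T_0)\ne0$ for every input.

*Proof.* Necessity in 1) follows from Lemma 2, part 1). Conversely, $\kappa_\theta<\infty$ gives $y_1\ge0$ on $[0,D]$ and $y_1(\cdot+D)=\rho\ge0$. Since $P=0$ on $[\varepsilon,\infty)$, Lemma 3, part 1), and (6) give 2). Part 2) of that lemma gives 3). ∎

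**Remark 1.** By (7), (11) and Lemma 2, every safe input satisfies $\kappa_\theta\le C(\|s_0\|+\|v\|_\infty)$. By (7), (14) and Gronwall's inequality, the law (15) satisfies $\|v\|_\infty\le C(\|s_0\|+\kappa_\theta)$. So it minimizes $\|s_0\|+\|v\|_\infty$ among safe inputs, up to a factor independent of $s_0$.

## IV. Safe Adaptive Control Design

### A. Batch least-squares identifier

Integrating (1) and (2), and recalling (3), gives
$$\begin{aligned}
\int_0^x[z(\zeta,t)-z(\zeta,0)]d\zeta&=-q_1\int_0^t[z(x,r)-z(0,r)]dr+d_1\int_0^t\!\!\int_0^xw,\\
\int_0^x[w(\zeta,t)-w(\zeta,0)]d\zeta&=q_2\int_0^t[w(x,r)-w(0,r)]dr+d_2\int_0^t\!\!\int_0^xz,\\
y_n(t)-y_n(0)&=l^T\int_0^tY+b\int_0^tw(0,r)dr,\\
z(0,t)&=pw(0,t).
\end{aligned}\tag{16}$$
Write this as $g(x,t)=\Phi(x,t)\theta$, and set
$$G(t)=\int_0^t\!\!\int_0^1\Phi^T\Phi,\qquad \mathcal A_t=\Big\{\vartheta\in\Omega:\ G(t)\vartheta=\int_0^t\!\!\int_0^1\Phi^Tg\Big\}.\tag{17}$$
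Then $\mathcal A_t=\Omega\cap(\theta+\ker G(t))$. Thus $\vartheta\in\mathcal A_t$ exactly when the record on $[0,t]$ satisfies (1)–(3) with coefficients $\vartheta$. The subspaces $\ker G(t)$ decrease with $t$. Hence $\mathcal A_t$ takes finitely many values and is constant on some interval $(0,\delta]$.

Let $\hat\mu(t)$ be the minimum-norm least-squares solution of
$$x_m(r)-x_m(0)-\int_0^r(f_m+U)=\hat\mu^T\int_0^r\omega,\qquad 0\le r\le t.$$
The true $\mu$ has zero residual, so $(\hat\mu(t)-\mu)^T\int_0^r\omega=0$ on $[0,t]$. Since $\omega$ is continuous,
$$\hat\mu(t)^T\omega(t)=\mu^T\omega(t),\qquad t>0,\tag{18}$$
whether or not $\mu$ has been identified. Any commanded $v$ is therefore realized by
$$U=v-\phi(X)-\hat\mu(t)^T\omega(t).\tag{19}$$

Call the record *informative at time $t$* if both of the following hold on $[0,t]$:

- (I1) The functions $y_1,\dots,y_n,w(0,\cdot)$ are linearly independent.
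- (I2) The function $w(0,\cdot)$ is not of the form $ae^{\lambda r}$ with $a,\lambda\in\mathbb R$.

Condition (I2) says that $w(0,r)-w(0,0)$ and $\int_0^rw(0,\cdot)$ are linearly independent. Both conditions are thus tested by Gram determinants, and the informative times form an open half-line or the empty set.

Let $\tau$ be the infimum of the informative times in $(0,D]$, with $\tau=D$ if there are none. By (10), $\tau$ does not depend on the input.

**Lemma 4.** Let $t>0$.

1) If the record is not informative at $t$, then $y_1$ and $w(0,\cdot)$ are analytic on $[0,t]$.

2) If it is informative at $t$, then $b$, $J_\vartheta s(r)$ and $L_\vartheta s(r)$, for $r\le t$, are the same for all $\vartheta\in\mathcal A_t$. If in addition $p\ne0$, then $\mathcal A_t=\{\theta\}$.

Call an input *rough* if $x_1\notin C^m([0,\delta])$ for every $\delta>0$. An example is any continuous $v$ plus the dither
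$$\sigma(t)=\sigma_0\sin^2(1/t),\qquad\sigma_0>0.$$
The next lemma shows that a rough input reveals as much on $[0,D]$ as any input can.

**Lemma 5.** 1) Under a rough input, the record is informative at every $t>D$.

2) Let $0<t\le D$. If $\vartheta\in\mathcal A_t$ under one rough input, then $\vartheta\in\mathcal A_t$ under every input.

Both lemmas are proved in Appendix C.

By Lemma 5, all rough inputs give the same set $\mathcal A_t=\mathcal A_t^*$ for $t\le D$. Given a prior set $\Theta\subseteq\Omega$, define the *hidden class*
$$\mathcal H=\Theta\cap\mathcal A_\delta^*,\qquad\delta>0\text{ small}.$$
Under any input, all models in $\mathcal H$ produce the same trajectory on $[0,\delta]$. In particular, they all have the same hidden class.

### B. Safe adaptive controller

The design data are an arbitrary set $\Theta\subseteq\Omega$ and arbitrary positive constants $\varepsilon,c,\sigma_0,\bar\kappa$. The input is (19), with $v$ chosen in two stages.

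*Stage 1: the record is not informative.* Let $\mathcal K_t=\Theta\cap\mathcal A_t$. Let $k_t$ be the supremum of $\kappa_\vartheta$ over the viable $\vartheta\in\mathcal K_t$, with $\sup\emptyset=0$. If this supremum is infinite, put $k_t=\bar\kappa$ instead. Apply
$$v=\sup_{\vartheta\in\mathcal K_t}\frac{k_t-L_\vartheta s}{b_\vartheta}+\sigma(t),\tag{20}$$
where $b_\vartheta$ is the $b$-component of $\vartheta$. If $\mathcal K_t$ is empty or unbounded, apply $v=\sigma(t)$.

*Stage 2: the record is informative.* Apply (14) and (15), with $t_0$ the end of Stage 1 and with $\theta$ replaced by any $\hat\theta(t)\in\mathcal A_t$.

### C. Result with safe adaptive control

**Theorem 2.** Let Assumptions 1 and 2 hold, with $\theta\in\Omega$ and $\mu$ arbitrary. The closed loop has the following properties.

1) It has a unique global solution with bounded input, and
$$s(t)=0,\quad U(t)=0\qquad\text{for } t\ge \frac1{q_1}+\frac1{q_2}+\tau+\varepsilon .$$

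2) The initial states with $\tau=0$ form a dense $G_\delta$ subset of $\mathcal X_\theta$. For these states, neither $\Theta$ nor the dither is used, and the trajectory is that of Theorem 1. It is therefore safe whenever a safe input exists.

3) Suppose that $\theta\in\Theta$ and that $\mathcal H$ is bounded. A family $\mathcal S\subseteq\mathcal H$ can be kept safe by a single causal controller if and only if
$$\sup_{\vartheta\in\mathcal S}\kappa_\vartheta<\infty.\tag{21}$$
The proposed controller keeps safe every $\vartheta\in\mathcal H$ with $\kappa_\vartheta\le\bar\kappa$. If the family of all viable members of $\mathcal H$ satisfies (21), it keeps them all safe, for any $\bar\kappa$.

*Proof.* 1) By (18), we may regard $v$ as the input. Within $[0,D]$, Stage 1 is active exactly on $(0,\tau]$.

Suppose $\tau>0$. Along any solution, $\mathcal A_t$ is constant on some $(0,\delta]$. Hence $v-\sigma$ extends continuously to $[0,\delta]$, and the input is rough. By Lemma 5, $\mathcal A_t=\mathcal A_t^*$ on $(0,\tau]$.

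Now replace $\mathcal A_t$ in Stage 1 by $\mathcal A_t^*$, which is fixed in advance and takes finitely many values. The resulting feedback is uniformly Lipschitz in $s$, so it has a unique solution. The input of that solution is rough, so it also solves the actual closed loop. This proves existence and uniqueness on $[0,\tau]$.

The record is informative at every $t>\tau$. This holds by definition if $\tau<D$, and by Lemma 5 if $\tau=D$. By Lemma 4, Stage 2 then coincides along any solution with (15) for the true $\theta$ and $t_0=\tau$. The solution therefore continues uniquely, and $P=0$ from $\tau+\varepsilon$ on. Lemma 3 and (19) give the claim.

2) If $\tau=0$, Stage 2 is active for all $t>0$. It remains to prove genericity.

Fix $t\in(0,D]$. The initial states whose record is informative at $t$ form an open set, because the Gram determinants are continuous in $s_0$. If $s_0$ is outside this set, then $w(0,\cdot)$ is analytic on $[0,t]$. Add to $w(\cdot,0)$ an arbitrarily small nonzero smooth function with compact support in $(0,q_2t)$. Compatibility is preserved.

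By (8), (10) and the injectivity of Volterra transformations, this adds to $w(0,\cdot)$ a function that vanishes near $0$ but not on all of $[0,t]$. The sum is not analytic, so the new record is informative at $t$. The open set is thus dense. Apply Baire's theorem with $t=D/k$, $k=1,2,\dots$

3) *Necessity.* Suppose a causal controller keeps $\mathcal S$ safe. Take the closed-loop input of one member of $\mathcal S$. Under this input, all members produce the same record on $[0,\delta]$. By uniqueness, this record is the closed-loop solution of each of them there.

Since $\mathcal H$ is bounded, $J_\vartheta s_0$ and $P_\vartheta^{(N)}=b_\vartheta v+L_\vartheta s$ are bounded on $[0,\delta]$, uniformly in $\vartheta\in\mathcal S$. Lemma 2, part 1), gives (21).

*Sufficiency.* All members of $\mathcal H$ have the same hidden class, so it suffices to treat the true plant. By 2), we may assume $\tau>0$. On $(0,\tau]$ we have $\theta\in\mathcal K_t\subseteq\mathcal H$. Under either stated condition, $k_t\ge\kappa_\theta$. Therefore (20) gives
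$$P^{(N)}=bv+L_\theta s\ge\kappa_\theta\qquad\text{on }(0,\tau].$$
By Lemma 2, part 2), $P\ge0$ on $[0,\tau]$ and $\kappa(J_\theta s(\tau))<\infty$. Hence $P=\rho\ge0$ afterwards. Viability gives $y_1\ge0$ on $[0,D]$, so the trajectory is safe. Choosing $\bar\kappa\ge\sup_{\mathcal S}\kappa_\vartheta$ shows that (21) is sufficient. ∎

**Corollary 1.** The following hold for all choices of $\varepsilon,c,\sigma_0,\bar\kappa$.

1) Let $\Theta$ be bounded. If some causal controller keeps every viable plant of $\Theta$ safe from $s_0$, then so does the proposed controller.

2) Let $\Theta$ be compact. If $y_1\ge0$ on $[0,D]$ and $y_1(D)>0$ for every plant in $\Theta$, then all these plants are kept safe.

3) Let $\Theta$ fix all components of $\theta$ except $(d_1,d_2,b)$, which range over $\mathbb R^2\times(0,\infty)$. If $p\ne0$ and $w(0,0)\ne0$, the closed loop is safe whenever a safe input exists.

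*Proof.* For 1), apply Theorem 2, part 3), to each hidden class. In 2), the vectors $J_\vartheta s_0$ are bounded and their first entries have a positive lower bound. So $\pi_{J_\vartheta s_0}\ge0$ on a common interval $[0,\delta]$, and (13) gives (21). In 3), none of $w$, $z$, $w(0,\cdot)$ vanishes identically on any initial time interval. Hence (16) gives $\mathcal H=\{\theta\}$. ∎

The hypothesis of part 2) is Assumption 3 of [1], imposed on each model. If it holds only for the true plant, that plant is viable and any $\bar\kappa\ge\kappa_\theta$ suffices. Assumption 4 of [1] is never needed.

### D. Result with measurement errors

Theorem 2 uses exact data on arbitrarily short intervals. We now give a design that does not.

Let $\Theta$ be compact, with $\theta\in\Theta$ and $p\ne0$. Suppose that $\mu$ is known and $X$ is measured exactly. The available state is a measurable signal $\tilde s$ with $\|\tilde s(t)-s(t)\|\le\nu$, where $\nu$ is known.

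Put $u=U+\phi(X)$. Since $\omega$ is a bounded linear function of $s$, (6) and (11) give a bounded functional $K_\theta$, continuous in $\theta$, such that
$$\Big(\frac d{dt}+c\Big)^NP=b\,(u-K_\theta s).$$
Fix $t_1>\max_\Theta 1/q_2$, and let $\tilde g,\tilde\Phi$ be (16) evaluated on $\tilde s$. These terms are linear in the record, so there is a known $c_0$ such that
$$|(\tilde g-g)-(\tilde\Phi-\Phi)\vartheta|\le c_0\nu\qquad\text{on }[0,1]\times[0,t_1],\quad\vartheta\in\Theta.$$
For $t\le t_1$, let $\mathcal K=\Theta$. Afterwards, let $\mathcal K$ consist of those $\vartheta\in\Theta$ with $|\tilde g-\tilde\Phi\vartheta|\le c_0\nu$ on this rectangle. In both cases $\theta\in\mathcal K$. Apply
$$u=\max_{\vartheta\in\mathcal K}\big(K_\vartheta\tilde s+\nu\|K_\vartheta\|\big)+\sigma(t)\mathbf 1_{\{t\le t_1\}}.\tag{22}$$

**Theorem 3.** Let Assumptions 1 and 2 hold, with $y_1\ge0$ on $[0,D]$ and $y_1(D)>0$. Choose $c$ so that $h_i:=(\frac d{dt}+c)^iP$ satisfies $h_i(0)\ge0$ for $0\le i<N$, which holds for all large $c$.

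1) The closed loop with (22) is safe for every $\nu\ge0$.

2) For each $\gamma\in(0,c)$, there are $\nu_0,C>0$, independent of $\nu$ and of the error signal, such that
$$\|s(t)\|+|u(t)|\le C(e^{-\gamma t}+\nu),\qquad t\ge0,\quad\nu\le\nu_0.$$

*Proof.* The feedback is Lipschitz on $[0,t_1]$ and on $(t_1,\infty)$, so solutions are global.

1) Since $\theta\in\mathcal K$, we have $\beta:=u-K_\theta s\ge0$. The chain $\dot h_i=-ch_i+h_{i+1}$, with $h_N=b\beta\ge0$, preserves nonnegativity. Hence $P=h_0\ge0$.

2) By Gronwall's inequality, the trajectory on $[0,t_1]$ is within $C\nu$ of the one for $\nu=0$. The latter has a rough input, so its matrix $G(t_1)$ is positive definite by Lemmas 5 and 4. Thus $G(t_1)$ is uniformly positive definite for small $\nu$.

After $t_1$, each $\vartheta\in\mathcal K$ satisfies $|\Phi(\vartheta-\theta)|\le2c_0\nu$ on the rectangle. It follows that $|\vartheta-\theta|\le C\nu$. Consequently,
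$$|\beta|\le a_\nu\|s\|+C\nu\qquad\text{for }t>t_1,$$
where $a_\nu\to0$ as $\nu\to0$.

Put $E(t)=e^{-\gamma t}+\nu$ and $W(t)=\max_{r\le t}\|s(r)\|/E(r)$. On $[0,\max\{t_1,T_0\}]$, both $s$ and $\beta$ are bounded uniformly in $\nu\le1$. Hence $|\beta(r)|\le(C+a_\nu W(t))E(r)$ for $r\le t$.

The vector $J_\theta s$ solves a linear ODE with sole eigenvalue $-c$, driven by $b\beta$. Therefore
$$|J_\theta s(r)|\le C(1+a_\nu W(t))E(r),\qquad r\le t.$$
Lemma 3 now gives $W(t)\le C(1+a_\nu W(t))$. For $Ca_\nu\le1/2$ this yields $W\le2C$. The bound on $u=K_\theta s+\beta$ follows. ∎

## V. Examples

The following examples limit what any causal controller can achieve. They rest on one observation. Consider plants that differ only in $b$, with $w(0,\cdot)=0$ on $[0,t_*]$. Their closed-loop records agree on $[0,t_*]$. By (10), they have the same $w(0,\cdot)$ on $[0,t_*+D]$. On that interval,
$$Y(t)=e^{At}Y(0)+bI(t),\tag{23}$$
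with $I$ independent of $b$.

**Example 1 (the delay $\tau$ is unavoidable).** Let $p\ne0$ and $t_*\in(0,D]$. Take $z(\cdot,0)=0$, $X(0)=0$ and $Y(0)\ne0$. Let $w(\cdot,0)$ be smooth, zero on $[0,q_2t_*]$ and near $1$, and positive just to the right of $q_2t_*$. If $t_*=D$, take it to be zero. By (10) and Lemma 4, $\tau=t_*$.

By (23), $Y(\tau+D)$ cannot vanish for two different values of $b$. By Lemma 3, no causal controller brings both plants to rest by time $T_0+\tau$. Together with Theorem 1, part 3), this shows that the time in Theorem 2 is sharp for every value of $\tau$. The worst-case infimum is $1/q_1+2/q_2$.

**Example 2 (viability of each plant is not enough).** Let $l=0$, $d_1=d_2=0$, $z(\cdot,0)=0$ and $Y(0)=e_1$. Let $w(\cdot,0)\le0$ be smooth, zero near $0$, and a negative constant near $1$. Take $\xi(0)=(w(1,0),0,\dots,0)$.

By (23), $y_1=1+b\psi$ on some interval $[0,D+t_*]$, with $\psi\in C^1$ independent of $b$. On $[0,D]$ we have $\psi^{(n)}(t)=w(q_2t,0)$ with zero initial data. So $\psi$ is nonincreasing there, and $\psi'(D)<0$. Scale $w(\cdot,0)$ and $\xi(0)$ so that $\psi(D)=-1$.

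For every $b\in[1/2,1)$, the output is positive on $[0,D]$, so the plant is viable. However, $\psi(t)<-1$ for some $t$ slightly larger than $D$. Every causal controller is therefore unsafe for $b$ close to $1$.

**Example 3 (boundedness of $\mathcal H$ cannot be dropped).** Let $n\ge2$ and $l=0$. Take zero initial PDE and actuator states, and $Y(0)=(3D/2,-1,0,\dots,0)^T$. Then $J_\theta s_0=(D/2,-1,0,\dots,0)$ for every $b$, so (21) holds on the family $b\in(0,1]$.

This family is not bounded in our sense, because $b$ approaches $0$. By (23), $y_1(2D)=-D/2+b\,e_1^TI(2D)$, which is negative for small $b$ under any causal controller.

## VI. Conclusion and Future Work

For the plant of [1] with all coefficients unknown, we have characterized safe adaptive control over bounded parameter sets and found the sharp regulation time. Generic initial states require no parameter bounds and incur no loss relative to a known model.

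Three limitations remain. The lower bounds on time assume $p\ne0$. For unbounded hidden classes, we have shown that (21) is insufficient but have no replacement for it. Under measurement errors, we prove safety and practical regulation, but not maximality of the safe region.

## Appendix

### A. Kernel conditions

Put $q=q_1+q_2$, and regard $F,H$ as functions of $(a,\zeta)$, where $a=x-\zeta$. Integrating (9) along characteristics gives
$$F(a,\zeta)=-\frac{d_2}q+\frac{d_2}q\int_0^aH\Big(a-r,\zeta+\frac{q_1}qr\Big)dr,$$
$$H(a,\zeta)=\frac{q_1p}{q_2}F(a,0)+\frac{d_1}{q_2}\int_0^\zeta F(a,\zeta-r)\,dr.$$
These equations determine recursively the homogeneous parts $F_k,H_k$ of degree $k$, whose coefficients are continuous in $\theta$.

For complex arguments, let $\varrho=|a|+|\zeta|$. Along the two integration segments, the corresponding norm of the argument is at most $\varrho-(q_2/q)|r|$ and $\varrho-|r|$, respectively. Induction gives
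$$|F_k|+|H_k|\le C^{k+1}\varrho^k/k!,$$
with $C$ locally bounded in $\theta$. The series converge locally uniformly on $\mathbb C^2\times\Omega$. Cauchy's formula gives smoothness, and continuity in $\theta$ of all derivatives.

### B. Proof of Lemma 3

1) The right-hand side bounds $y_1$ in $C^{N-1}([t-1/q_1,t+D])$. By (1) and (3), it bounds $w(0,\cdot)$ and $z(0,\cdot)$ in $C^{m-1}$ on this interval. Along characteristics,
$$z(x,r)=z\Big(0,r-\frac x{q_1}\Big)+\frac{d_1}{q_1}\int_0^xw\Big(\zeta,r-\frac{x-\zeta}{q_1}\Big)d\zeta,$$
$$w(x,r)=w\Big(0,r+\frac x{q_2}\Big)-\frac{d_2}{q_2}\int_0^xz\Big(\zeta,r+\frac{x-\zeta}{q_2}\Big)d\zeta.$$
These formulas involve only points of the triangle $t-(1-x)/q_1\le r\le t+(1-x)/q_2$, which contains $[0,1]\times\{t\}$. Gronwall's inequality in $x$ bounds $(z,w)$ there. The same argument applies to their time derivatives up to order $m-1$. Equation (2) then bounds the spatial derivatives, and (4) bounds $\xi$.

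2) Consider the triangle $T-(1-x)/q_1\le r\le T$. A forward $z$-characteristic stays in it until time $T$. A forward $w$-characteristic stays in it until time $T$ or until it reaches $x=0$, where $w=z/p$.

Let $M(r)$ be the maximum of $|z|+|w|$ on the section at time $r$. Since $s(T)=0$, we get $M(r)\le C\int_r^TM$, and so $M=0$. Thus $\dot Y=AY$ on $[T-1/q_1,T]$, with $Y(T)=0$. The claim follows. ∎

### C. Proofs of Lemmas 4 and 5

Suppose $\theta'\in\mathcal A_t$. Subtracting the two versions of (2) gives, on $[0,1]\times[0,t]$,
$$(q_1-q_1')z_x=(d_1-d_1')w,\qquad(q_2-q_2')w_x=-(d_2-d_2')z.\tag{C.1}$$
We use two consequences. If $q_2\ne q_2'$, then $w_x$ is a constant multiple of $z$, and by (2) so is $w_t$. If $q_1\ne q_1'$, there are constants $k,k'$ with
$$z_x=kw,\qquad z_t=k'w,\qquad k'=d_1-q_1k=d_1'-q_1'k.\tag{C.2}$$

*Proof of Lemma 4.* 1) We have $bw(0,\cdot)=y_1^{(n)}-l^TY$. If (I1) or (I2) fails, $y_1$ therefore solves a nontrivial homogeneous linear ODE with constant coefficients. Both functions are then analytic.

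2) By (I1), $(l',b',p')=(l,b,p)$ and $w(0,\cdot)\not\equiv0$. If $q_2\ne q_2'$, then (3) makes $w_t(0,\cdot)$ a constant multiple of $w(0,\cdot)$, contradicting (I2). So $q_2=q_2'$, and $d_2=d_2'$ unless $z\equiv0$.

If $q_1=q_1'$, then (C.1) gives $d_1=d_1'$. Otherwise, (C.2) at $x=0$ reads $\frac d{dr}[pw(0,r)]=k'w(0,r)$, and (I2) forces $p=k'=0$. Then $kw=z_x$ is independent of time, so (I2) gives $k=0$. Hence $z$ is constant, and it is zero by (3).

Thus $\theta'\ne\theta$ is possible only if $z\equiv0$. In that case $d_1=d_1'=p=0$, and the two models differ only in $(q_1,d_2)$. For both of them, $H=0$ and all $S_i=0$, and $z^{[k]}=0$ on the record. Hence $\eta=w$ and all $\Gamma^{(i)}$ vanish. The formulas of Lemma 1 then involve neither $q_1$ nor $d_2$. ∎

*Proof of Lemma 5.* 1) If the record is not informative at some $t>D$, then $P$ is analytic on $[0,t-D]$. By (11), $v$ agrees almost everywhere there with a continuous function. So the input is not rough.

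2) Write $\theta'=\vartheta$. Under the rough input, $w_x$ cannot be a constant multiple of $z$. Otherwise both $w_x$ and $w_t$ would be of class $C^{m-1}$, which would give $x_1\in C^m([0,t])$. In particular, $w\not\equiv0$ and $q_2=q_2'$. We claim that one of the following holds:

- (a) $(q_1,d_1,d_2)=(q_1',d_1',d_2')$.
- (b) $d_1=d_1'=0$.
- (c) $d_2=d_2'=0$ and $d_1/(q_1+q_2)=d_1'/(q_1'+q_2)=:k$.

If $z\equiv0$, then (2) gives (b). Otherwise $d_2=d_2'$ by (C.1), and $q_1=q_1'$ gives (a).

If instead $q_1\ne q_1'$, equality of mixed derivatives in (C.2) gives $kw_t=k'w_x$. By (2), this means
$$(k'-kq_2)w_x=kd_2z.$$
Hence $k'=kq_2$ and $kd_2=0$. By (C.2), $d_1=k(q_1+q_2)$ and $d_1'=k(q_1'+q_2)$. This is (b) if $k=0$, and (c) otherwise.

Now apply any other input to the plant $\theta$, and let $(\bar z,\bar w,\bar Y)$ be the difference of the two trajectories. It has zero initial data, so $(\bar z,\bar w)$ vanishes where $x+q_2r\le1$. Therefore $\bar Y$ and the traces at $x=0$ vanish on $[0,D]$. The difference thus satisfies (1) and (3) for both models.

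It also satisfies (2) for both models on $[0,D]$. This is immediate in case (a). In case (b), $\bar z=0$ and $\bar w_t=q_2\bar w_x$. In case (c),
$$\bar w=V(x+q_2r),\qquad \bar z=k\int_0^{x+q_2r}V,$$
for a function $V$ that vanishes on $[0,1]$. By linearity, the new trajectory satisfies the equations of $\theta'$ on $[0,t]$. ∎

## References

[1] J. Wang and M. Krstic, "Output-positive adaptive control of hyperbolic PDE-ODE cascades," arXiv:2309.05596, 2023.

[2] R. Vazquez, M. Krstic, and J.-M. Coron, "Backstepping boundary stabilization and state estimation of a 2×2 linear hyperbolic system," *Proc. IEEE CDC*, 2011.

[3] F. Di Meglio, F. Bribiesca Argomedo, L. Hu, and M. Krstic, "Stabilization of coupled linear heterodirectional hyperbolic PDE-ODE systems," *Automatica*, vol. 87, 2018.

[4] J. Auriol and F. Di Meglio, "Minimum time control of heterodirectional linear coupled hyperbolic PDEs," *Automatica*, vol. 71, 2016.

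[5] L. Hu and G. Olive, "Null controllability and finite-time stabilization in minimal time of one-dimensional first-order 2×2 linear hyperbolic systems," arXiv:2010.15664, 2020.

[6] F. Woittennek and J. Rudolph, "Controller canonical forms and flatness based state feedback for 1D hyperbolic systems," *Proc. MATHMOD*, 2012.

[7] I. Karafyllis and M. Krstic, "Adaptive certainty-equivalence control with regulation-triggered finite-time least-squares identification," *IEEE Trans. Autom. Control*, vol. 63, 2018.

[8] J. Wang and M. Krstic, "Regulation-triggered adaptive control of a hyperbolic PDE-ODE model with boundary interconnections," *Int. J. Adapt. Control Signal Process.*, vol. 35, 2021.

[9] V. Adetola and M. Guay, "Finite-time parameter estimation in adaptive control of nonlinear systems," *IEEE Trans. Autom. Control*, vol. 53, 2008.

[10] M. Krstic and M. Bement, "Nonovershooting control of strict-feedback nonlinear systems," *IEEE Trans. Autom. Control*, vol. 51, 2006.

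[11] A. Polyakov and M. Krstic, "Finite- and fixed-time nonovershooting stabilizers and safety filters by homogeneous feedback," arXiv:2202.07717, 2022.

[12] M. Jankovic, "Control barrier functions for constrained control of linear systems with input delay," *Proc. ACC*, 2018.

[13] A. J. Taylor and A. D. Ames, "Adaptive safety with control barrier functions," *Proc. ACC*, 2020.

[14] B. T. Lopez, J.-J. E. Slotine, and J. P. How, "Robust adaptive control barrier functions: An adaptive and data-driven approach to safety," *IEEE Control Syst. Lett.*, vol. 5, 2021.

[15] J. Wang and M. Krstic, "Safe output regulation of coupled hyperbolic PDE-ODE systems," arXiv:2512.05822, 2025.

[16] Z. Zhao, J. Wang, and W. Lan, "Data-driven safe output regulation of strict-feedback linear systems with input delay," arXiv:2601.14089, 2026.

[17] Y. Jiang and J. Wang, "Output-positive adaptive control of parabolic PDE-ODE cascades," arXiv:2602.04656, 2026.

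[18] V. Saligrama, "When can safe controllers adapt? Information before commitment," arXiv:2607.16895, 2026.
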